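\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,a4wide,enumitem,parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\su}[1]{\mathsf{SU}_{#1}}
\newcommand{\so}[1]{\mathsf{SO}_{#1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\spann}{span}

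\begin{document}

\title[Products of many spheres via triality]{Positive intermediate Ricci curvature on products of many spheres via triality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m\geq 2$ we construct a metric of non-negative sectional curvature and positive $m^{\rm th}$ intermediate Ricci curvature, $\Ric_m>0$, on the product of $m$ copies of $\sph^7$. We do the same for $\sph^2$, $\sph^3$ and $\CP^2$. This gives, in infinitely many dimensions $n$, simply connected manifolds of $\Ric_{n/7}>0$ whose total Betti number is exponential in $n$. We also obtain infinitely many homotopy types of $\Ric_k>0$ with $k\leq (n+4)/3$ in every dimension $n\geq 9$. The metrics deform the product metric along a twisted loop algebra. Their flat planes are detected by commuting rational functions, and triality forces these functions to have small centralizers.
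\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a Riemannian manifold of dimension $n$, and let $1\leq k\leq n-1$. One writes $\Ric_k>0$ if $\sum_{i=1}^k\sec(x,e_i)>0$ for all orthonormal tangent vectors $x,e_1,\dots,e_k$. The condition weakens as $k$ grows, from $\sec>0$ at $k=1$ to $\Ric>0$ at $k=n-1$. For large $k$ there are many examples. Reiser and Wraith~\cite{RW} showed that the total Betti number is unbounded in each dimension $n\geq5$ as soon as $k\geq\lfloor n/2\rfloor+2$.

For small $k$, examples of large dimension are hard to find. The compact rank one symmetric spaces have $\sec>0$, and Galaz-Garc\'ia~\cite{GG} recently obtained exotic spheres of $\sec>0$ in infinitely many dimensions. Leaving aside the manifolds covered by a homotopy rank one symmetric space, every series of unbounded dimension that we know of satisfies $\liminf k/n\geq 1/2$. This includes the symmetric spaces of higher rank and the fat homogeneous bundles studied in \cite{AQZ,DGM}. DeVito, Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro and Rodr\'iguez-V\'azquez~\cite{DDGR} ask whether a fixed $k$ can occur in infinitely many dimensions on manifolds that are topologically different from the rank one symmetric spaces. A result of Wilking \cite[Remark~3]{Wi} shows that such manifolds could not be highly symmetric.

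We do not settle that question, since our values of $k$ grow with the dimension. We show that the ratio $1/2$ is not a barrier, and that manifolds of $\Ric_k>0$ far below it can have exponentially large homology.

\begin{theo}\label{thm:short}
For every $k\geq2$, each of the dimensions $7k$, $7k-1$ and $7k-3$ supports a closed simply connected manifold of $\sec\geq0$ and $\Ric_k>0$ whose total Betti number is at least $2^k$. None of these manifolds has the rational cohomology of a compact rank one symmetric space.
\end{theo}

For instance, there are such manifolds of $\Ric_3>0$ in dimensions $18$, $20$ and $21$, and of $\Ric_4>0$ in dimensions $25$, $27$ and $28$. They appear in the first item of the following list.

\begin{theo}\label{thm:main}
Let $m\geq2$. The following manifolds admit a metric of $\sec\geq0$ and $\Ric_m>0$:
\begin{enumerate}[label=\rm(\arabic*)]
\item $(\sph^7)^m$, its quotients by the diagonal Hopf actions of $\mathsf S^1$ and $\su2$, and $(\RP^7)^m$;
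\item $(\CP^2)^m$;
\item $(\sph^3)^m=\su2^m$, and every quotient of dimension greater than $m$ by left multiplication by a closed subgroup, such as $(\sph^2)^m$.
\end{enumerate}
The metric on $(\sph^3)^m$ is left-invariant, and no left-invariant metric on $(\sph^3)^m$ has $\Ric_{m-1}>0$.
\end{theo}

Our metrics on $(\sph^7)^m$ can be taken arbitrarily close to the product of round metrics, which has $\Ric_k>0$ only for $k\geq 7m-6$.

The theorem extends two constructions from two factors to any number of factors. Wilking found a metric of $\Ric_2>0$ on $\sph^3\times\sph^3$; see \cite{Mo19,DGM}. A metric of $\Ric_2>0$ on $\sph^7\times\sph^7$ is one of the main results of \cite{DDGR}. For two factors more is now known, as metrics of $\sec>0$ have been announced on $\sph^2\times\sph^2$, $\sph^3\times\sph^3$ and $\sph^7\times\sph^7$ in \cite{BH,GFL,LP}. The point of Theorem~\ref{thm:main} is the range $m\geq3$.

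Quotients of $(\sph^3)^m$ give examples in the remaining dimensions.

\begin{theo}\label{thm:alldim}
\leavevmode
\begin{enumerate}[label=\rm(\arabic*)]
\item Every dimension $n\geq9$ supports infinitely many homotopy types of closed simply connected manifolds of $\sec\geq0$ and $\Ric_k>0$, with $k=\lfloor (n+4)/3\rfloor$.
\item Every dimension $n\geq4$ supports a closed manifold of $\Ric_k>0$, with $k=\lfloor n/3\rfloor+1$, which admits no metric of $\sec>0$.
\end{enumerate}
\end{theo}

The first statement was known with $k<n/2$ for $n\equiv3\pmod4$, and the second with $k\leq n/2$ for $n\equiv0,1\pmod 4$; see \cite[Theorems~A and~B]{DGM}.

\section{Summary of results}\label{sec:summary}

In this section we describe the metrics and state the general results behind Theorems~\ref{thm:short}, \ref{thm:main} and~\ref{thm:alldim}.

\subsection{Loop metrics}\label{ss:metrics}

Wilking's metric is the Cheeger deformation \cite{Ch} of $\sph^3\times\sph^3$ along the diagonal subgroup. Such a deformation only sees the sum of the components of a vector. With many factors the components can cancel, and large spaces of flat planes survive. We replace the sum by a rational function whose residues are the individual components, so that no cancellation is possible.

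Let $G$ be a compact connected Lie group with a bi-invariant metric $\ip{\cdot}{\cdot}$. Let $\sigma$ be an isometric automorphism of its Lie algebra $\g g$ with $\sigma^2=\id$. We allow $\sigma=\id$. Write $\g g=\g g_0\oplus\g g_1$ for the decomposition into the $+1$ and $-1$ eigenspaces, and $x=x^{(0)}+x^{(1)}$ accordingly. Let $K<G$ be the connected subgroup with Lie algebra $\g g_0$.

Fix real numbers $0<z_1<\dots<z_m<1$, and define an endomorphism $T$ of $\g g^m$ by
\begin{equation}\label{eq:T}
(T\mu)_j=\sum_{l=1}^m\frac{\mu_l^{(0)}+z_jz_l\,\mu_l^{(1)}}{1-z_j^2z_l^2},\qquad \mu=(\mu_1,\dots,\mu_m)\in\g g^m.
\end{equation}
We will see that $T$ is symmetric and positive semidefinite. Let $\tau$ be its largest eigenvalue. For $s>0$ put $\Psi=\id+sT$, and let $q_s$ be the left-invariant metric on $G^m$ given by
\[
q_s(u,v)=\ip{\Psi^{-1}u}{v},\qquad u,v\in\g g^m.
\]
We call $q_s$ a \emph{loop metric}. To each $\mu\in\g g^m$ we associate the rational function
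\begin{equation}\label{eq:L}
L_\mu(z)=\frac12\sum_{j=1}^m\bigl(\phi_j(z)\,\mu_j+\phi_j(-z)\,\sigma\mu_j\bigr),\qquad \phi_j(z)=\frac1{1-z_jz}-\frac z{z-z_j}.
\end{equation}
It takes values in $\g g$ on the real line, and its poles are simple. Its residues at $z_j$ and $-z_j$ are
\begin{equation}\label{eq:res}
\operatorname{Res}_{z_j}L_\mu=-\frac{z_j}2\,\mu_j,\qquad \operatorname{Res}_{-z_j}L_\mu=\frac{z_j}2\,\sigma\mu_j.
\end{equation}

\begin{theo}\label{thm:loop}
Let $0<s\leq 1/(6\tau)$. Then $q_s$ has $\sec\geq0$, and it is invariant under right multiplication by the diagonal subgroup $\Delta K<G^m$. If $\Psi\mu$ and $\Psi\nu$ span a plane of zero curvature, then $[L_\mu(z),L_\nu(z)]=0$ for all $z$.
\end{theo}

Several ingredients come from elsewhere. Paths of left-invariant metrics whose inverse is linear in the parameter were studied by Huizenga and Tapp~\cite{HT}. For $\sigma=\id$, the off-diagonal part of the quadratic form $\ip{T\mu}{\mu}$ is a combination of Gaudin's Hamiltonians~\cite{Ga} and the usual diagonal coupling, and $L_\mu$ is essentially the Lax matrix of the Gaudin model. Models twisted by an automorphism are treated in~\cite{VY}. Computing curvature by splitting loops into positive and negative Fourier modes is familiar from the geometry of loop groups~\cite{Fr}. No result from these theories is needed below.

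\subsection{Centralizers and triality}

For a subspace $\g a\subset\g g$ and $x\in\g g$, let $Z_{\g a}(x)=\{y\in\g a:[x,y]=0\}$. Looking at one pole at a time, Theorem~\ref{thm:loop} gives a bound for arbitrary products of homogeneous spaces of the same group.

\begin{theo}\label{thm:general}
Let $H_1,\dots,H_m$ be proper closed subgroups of a compact connected Lie group $G$, and put
\[
k=\sum_{j=1}^m\ \max_{x\in\g g\setminus\{0\}}\dim Z_{\g h_j^\perp}(x).
\]
If $k$ is less than the dimension of $G/H_1\times\dots\times G/H_m$, then this product admits a metric of $\sec\geq0$ and $\Ric_k>0$. If all $H_j$ are trivial, the metric is left-invariant.
\end{theo}

For $m=2$ and trivial subgroups, this is the value of $k$ obtained in \cite[Theorem~E]{DGM}. For $G=\su2$ and trivial subgroups it gives $k=m$.

For $\sph^7=\so8/\so7$, Theorem~\ref{thm:general} only gives $k=5m$, because the relevant elements of $\g{so}_8$ have rank two and hence large centralizers. This is where we use the twist. We take for $\sigma$ the outer involution of $\g{so}_8$ whose fixed algebra is $\g{spin}_7$, one of the symmetries provided by triality. It maps matrices of rank two to invertible matrices. By \eqref{eq:res}, the function $L_\mu$ then has an invertible residue, so its generic value is invertible. We show that this leaves at most one flat direction in each factor. The same pair $\g{spin}_7\subset\g{so}_8$ underlies the homogeneous metric on $\sph^7\times\sph^7$ in \cite{DDGR}.

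\subsection{Free torus actions}

Mouill\'e \cite[Proposition~3.1]{Mo22} proved that on a closed manifold of $\Ric_k>0$ any $k+1$ commuting Killing fields are linearly dependent at some point. In particular, a torus acting freely and isometrically has rank at most $k$. Our metric of $\Ric_k>0$ on $(\sph^3)^k$ is invariant under a free action of a $k$-torus, so this bound is sharp for every $k\geq2$.

\subsection*{Organization of the paper}

Section~\ref{sec:loops} introduces the twisted loop algebra and proves three identities. Section~\ref{sec:curv} computes the curvature of loop metrics and proves Theorem~\ref{thm:loop}. Section~\ref{sec:cent} bounds the centralizers of the functions $L_\mu$, first in general (Theorem~\ref{thm:general}) and then for $\CP^2$ and $\sph^7$. Section~\ref{sec:quot} treats the quotients and proves Theorems~\ref{thm:short}, \ref{thm:main} and~\ref{thm:alldim}.

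\section{Twisted loops}\label{sec:loops}

In this section we factor $T$ through an infinite-dimensional Lie algebra. We keep the notation of Subsection~\ref{ss:metrics}. For $n\in\Z$, the symbols $\g g_n$ and $x^{(n)}$ depend only on the parity of $n$.

Let $\LL$ be the space of Laurent series
\[
a(z)=\sum_{n\in\Z}a_nz^n,\qquad a_n\in\g g_n,
\]
whose coefficients decay exponentially as $|n|\to\infty$. Such a series converges near the unit circle, and $\LL$ is a real Lie algebra under the pointwise bracket. We give it the inner product $\ip ab=\sum_n\ip{a_n}{b_n}$. The map $a\mapsto\bar a$, where $\bar a(z)=a(1/z)$, is an isometric automorphism of $\LL$. The inner product is not $\ad$-invariant, but the symmetric bilinear form
\[
(a,b)=\ip{a}{\bar b}=\sum_n\ip{a_n}{b_{-n}}
\]
is, since it is the constant term of the pointwise product.

Let $\LL_+$ be the subalgebra of series with $a_n=0$ for $n<0$, and let $P\colon\LL\to\LL_+$ be the orthogonal projection. Since $0<z_j<1$, evaluation defines a Lie algebra homomorphism
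\[
\pi\colon\LL_+\to\g g^m,\qquad \pi a=(a(z_1),\dots,a(z_m)).
\]
It has the adjoint $\pi^*\colon\g g^m\to\LL_+$ given by
\begin{equation}\label{eq:adj}
(\pi^*\mu)(z)=\sum_{n\geq0}\sum_{j=1}^m z_j^n\,\mu_j^{(n)}z^n=\frac12\sum_{j=1}^m\left(\frac{\mu_j}{1-z_jz}+\frac{\sigma\mu_j}{1+z_jz}\right).
\end{equation}
Comparing with \eqref{eq:T} and \eqref{eq:L}, we find that
\begin{equation}\label{eq:factor}
T=\pi\pi^*,\qquad L_\mu=\pi^*\mu-\overline{\pi^*\mu}.
\end{equation}
In particular, $T$ is symmetric and positive semidefinite, and
\begin{equation}\label{eq:norms}
|\pi^*\mu|^2\leq\tau|\mu|^2,\qquad |\pi a|^2\leq\tau|a|^2\qquad(\mu\in\g g^m,\ a\in\LL_+).
\end{equation}

\begin{lemma}\label{lem:jacobi}
Any $\ad$-invariant symmetric bilinear form $(\cdot,\cdot)$ on a Lie algebra satisfies
\[
([x,x'],[y,y'])=([x,y],[x',y'])-([x,y'],[x',y]).
\]
\end{lemma}

\begin{proof}
The left-hand side equals $(x,[x',[y,y']])$. By the Jacobi identity this is $(x,[y,[x',y']])-(x,[y',[x',y]])$, and invariance gives the claim.
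\end{proof}

\begin{lemma}\label{lem:adj}
For $a\in\LL_+$ and $\nu\in\g g^m$ we have $\pi^*[\pi a,\nu]=P[\bar a,\pi^*\nu]$.
\end{lemma}

\begin{proof}
Put $b=\pi^*\nu$ and take any $e\in\LL_+$. Then
\[
\ip{e}{\pi^*[\pi a,\nu]}=\ip{\pi[e,a]}{\nu}=\ip{[e,a]}{b}=([e,a],\bar b)=(e,[a,\bar b])=\ip{e}{[\bar a,b]}.\qedhere
\]
\end{proof}

Given $a,b\in\LL_+$, we shall use the elements
\begin{equation}\label{eq:greek}
\alpha=P[\bar a,b],\qquad \beta=P[a,\bar b],\qquad \gamma=[a,b],\qquad \Omega=\gamma-\alpha-\beta
\end{equation}
of $\LL_+$. Both $\alpha$ and $\beta$ have constant term
\[
\theta=\sum_{n\geq0}[a_n,b_n]\in\g g_0.
\]
The next identity is the source of the positivity in Theorem~\ref{thm:loop}.

\begin{lemma}\label{lem:key}
For all $a,b\in\LL_+$,
\[
2\ip{P[a,\bar a]}{P[b,\bar b]}=|\alpha|^2+|\beta|^2-|\gamma|^2-|\theta|^2.
\]
\end{lemma}

\begin{proof}
The series $[a,\bar a]$ and $[b,\bar b]$ change sign under the bar operation. So their constant terms vanish, and their positive and negative parts contribute equally to their inner product. Using Lemma~\ref{lem:jacobi}, the left-hand side equals
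\[
\ip{[a,\bar a]}{[b,\bar b]}=([a,\bar a],[\bar b,b])=([a,\bar b],[\bar a,b])-([a,b],[\bar a,\bar b])=|[a,\bar b]|^2-|\gamma|^2.
\]
The part of $[a,\bar b]$ in degrees $\geq0$ is $\beta$, and its part in degrees $\leq0$ is $\bar\alpha$. They overlap in the constant term $\theta$. Hence $|[a,\bar b]|^2=|\alpha|^2+|\beta|^2-|\theta|^2$.
\end{proof}

\section{The curvature of loop metrics}\label{sec:curv}

In this section we derive an exact formula for the curvature of $q_s$ and deduce Theorem~\ref{thm:loop}.

We start from P\"uttmann's formula \cite{Pu}; see also \cite{HT}. Let $\ip{\Phi\,\cdot}{\cdot}$ be a left-invariant metric on a compact Lie group, where $\ip\cdot\cdot$ is bi-invariant. Its unnormalized sectional curvature is
\begin{equation}\label{eq:putt}
\begin{split}
\kappa(u,v)={}&\tfrac12\ip{[\Phi u,v]+[u,\Phi v]}{[u,v]}-\tfrac34\ip{\Phi[u,v]}{[u,v]}\\
&+\ip{\mathcal B(u,v)}{\Phi^{-1}\mathcal B(u,v)}-\ip{\mathcal B(u,u)}{\Phi^{-1}\mathcal B(v,v)},
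\end{split}
\end{equation}
where $\mathcal B(u,v)=\frac12([u,\Phi v]-[\Phi u,v])$.

\begin{proposition}\label{prop:curv}
Let $\mu,\nu\in\g g^m$. Put $c=[\mu,\nu]$, $a=\pi^*\mu$ and $b=\pi^*\nu$, define $\Omega$ and $\theta$ as in Section~\ref{sec:loops}, and put $\omega=\pi^*c-s\,\Omega$. For every $s>0$ the curvature of $q_s$ is
\[
\kappa(\Psi\mu,\Psi\nu)=\frac14|c|^2+s^3\left(\frac12|\theta|^2-\frac14|\Omega|^2\right)+\frac{3s}4\Bigl(|\omega|^2-s\ip{\Psi^{-1}\pi\omega}{\pi\omega}\Bigr).
\]
\end{proposition}

\begin{proof}
We apply \eqref{eq:putt} with $\Phi=\Psi^{-1}$, $u=\Psi\mu$ and $v=\Psi\nu$. Put
\[
A=[T\mu,\nu],\qquad B=[\mu,T\nu],\qquad C=[T\mu,T\nu],\qquad N=c+s(A+B).
\]
Then
\[
[u,\nu]=c+sA,\qquad [\mu,v]=c+sB,\qquad [u,v]=N+s^2C.
\]
Since $T\mu=\pi a$ and $T\nu=\pi b$, Lemma~\ref{lem:adj} and the fact that $\pi$ is a homomorphism give
\[
\pi^*A=\alpha,\qquad\pi^*B=\beta,\qquad C=\pi\gamma,\qquad \pi^*[\mu,T\mu]=P[a,\bar a],\qquad\pi^*[\nu,T\nu]=P[b,\bar b].
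\]
We compute the four terms of \eqref{eq:putt} in turn, using $\ip{x}{\Psi y}=\ip xy+s\ip{\pi^*x}{\pi^*y}$.

The first term is
\begin{equation}\label{eq:I}
\tfrac12\ip{c+N}{N+s^2C}=\tfrac12\ip{c+N}{N}+s^2\ip cC+\tfrac12s^3\ip{\alpha+\beta}{\gamma}.
\end{equation}

For the second term, observe that $\omega=\pi^*N-s\gamma$. Therefore $[u,v]=\Psi N-s\,\pi\omega$, and
\begin{align*}
\ip{\Psi^{-1}[u,v]}{[u,v]}&=|N|^2+s|\pi^*N|^2-2s\ip{\pi^*N}{\omega}+s^2\ip{\Psi^{-1}\pi\omega}{\pi\omega}\\
&=|N|^2+s|\pi^*N-\omega|^2-s|\omega|^2+s^2\ip{\Psi^{-1}\pi\omega}{\pi\omega}.
\end{align*}
As $\pi^*N-\omega=s\gamma$, the second term equals
\begin{equation}\label{eq:II}
-\tfrac34|N|^2-\tfrac34s^3|\gamma|^2+\tfrac34s\Bigl(|\omega|^2-s\ip{\Psi^{-1}\pi\omega}{\pi\omega}\Bigr).
\end{equation}

Since $\mathcal B(u,v)=\frac s2(A-B)$, the third term is
\begin{equation}\label{eq:III}
\tfrac14s^2|A-B|^2+\tfrac14s^3|\alpha-\beta|^2.
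\end{equation}

Finally, $\mathcal B(u,u)=-s[\mu,T\mu]$ and $\mathcal B(v,v)=-s[\nu,T\nu]$. By Lemmas~\ref{lem:jacobi} and~\ref{lem:key}, the fourth term is
\begin{equation}\label{eq:IV}
-s^2\bigl(\ip cC-\ip AB\bigr)-\tfrac12s^3\bigl(|\alpha|^2+|\beta|^2-|\gamma|^2-|\theta|^2\bigr).
\end{equation}

Now add \eqref{eq:I}--\eqref{eq:IV}. We have
\[
\tfrac12\ip{c+N}N-\tfrac34|N|^2=\tfrac14|c|^2-\tfrac14s^2|A+B|^2.
\]
Leaving aside the last summand of \eqref{eq:II}, the coefficient of $s^2$ is then
\[
-\tfrac14|A+B|^2+\ip cC+\tfrac14|A-B|^2-\ip cC+\ip AB=0,
\]
and the coefficient of $s^3$ is
\[
\tfrac12\ip{\alpha+\beta}\gamma-\tfrac14|\gamma|^2-\tfrac14|\alpha+\beta|^2+\tfrac12|\theta|^2=\tfrac12|\theta|^2-\tfrac14|\Omega|^2.\qedhere
\]
\end{proof}

\begin{remark}
The formula has the shape of the curvature of a Cheeger deformation along an infinite-dimensional group with Lie algebra $\LL_+$. The middle summand plays the role of the curvature of that group, and it can be negative. The last summand is the Gray--O'Neill term. The construction works because its coefficient $3/4$ exceeds the coefficient $1/4$ of the negative term.
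\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
The group $\Ad(K)$ preserves $\g g_0$ and $\g g_1$. So $\Ad(\Delta K)$ commutes with $T$, and $q_s$ is right $\Delta K$-invariant.

Assume that $s\tau\leq1/6$. By \eqref{eq:norms} and $\Psi^{-1}\leq\id$,
\[
|\omega|^2-s\ip{\Psi^{-1}\pi\omega}{\pi\omega}\geq\tfrac56|\omega|^2,\qquad
|\omega|^2\geq\tfrac12s^2|\Omega|^2-|\pi^*c|^2\geq\tfrac12s^2|\Omega|^2-\tau|c|^2.
\]
Proposition~\ref{prop:curv} now gives
\[
\kappa(\Psi\mu,\Psi\nu)\geq\left(\frac14-\frac58s\tau\right)|c|^2+\frac{s^3}{16}|\Omega|^2+\frac{s^3}2|\theta|^2\geq\frac18|c|^2+\frac{s^3}{16}|\Omega|^2+\frac{s^3}2|\theta|^2.
\]
Thus $q_s$ has $\sec\geq0$, and $\Omega$ and $\theta$ vanish on every plane of zero curvature.

By \eqref{eq:factor}, near the unit circle we have
\[
[L_\mu,L_\nu]=[a,b]+[\bar a,\bar b]-[\bar a,b]-[a,\bar b].
\]
This series is invariant under the bar operation. Its coefficients of positive degree are those of $\Omega$, because $[\bar a,\bar b]$ has no terms of positive degree. Its constant term is $2[a_0,b_0]-2\theta$, which equals $2\Omega_0+2\theta$ since $\Omega_0=[a_0,b_0]-2\theta$. So the series vanishes when $\Omega=0$ and $\theta=0$. Being a rational function, $[L_\mu,L_\nu]$ then vanishes identically.
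\end{proof}

\section{Centralizers of rational functions}\label{sec:cent}

In this section we turn Theorem~\ref{thm:loop} into bounds on the intermediate Ricci curvature. From now on we fix $s$ with $0<s\leq1/(6\tau)$.

\subsection{The general bound}

Let $H_1,\dots,H_m<G$ be closed subgroups. Their product acts freely and isometrically on $(G^m,q_s)$ by left multiplication. We give
\[
M=H_1\backslash G\times\dots\times H_m\backslash G
\]
the quotient metric, which has $\sec\geq0$ by the Gray--O'Neill formula. For a point $g=(g_1,\dots,g_m)\in G^m$ put
\[
\g m_j=\Ad_{g_j^{-1}}(\g h_j^\perp),\qquad \g m=\g m_1\oplus\dots\oplus\g m_m\subset\g g^m.
\]
After left translation to the identity, the vertical space at $g$ is $\g m^\perp$. So the $q_s$-horizontal space is $\Psi\g m$. For $\mu\in\g m$ define the vector space
\[
\ZZ(\mu)=\{\nu\in\g m:[L_\mu,L_\nu]\equiv0\}.
\]
It contains $\mu$.

\begin{proposition}\label{prop:crit}
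Let $k<\dim M$. Suppose that $\dim\ZZ(\mu)\leq k$ for every $g\in G^m$ and every non-zero $\mu\in\g m$. Then $M$ has $\Ric_k>0$.
\end{proposition}

\begin{proof}
Otherwise there are orthonormal vectors $x,e_1,\dots,e_k$ tangent to $M$ with $\sum_i\sec(x,e_i)\leq0$. Since $\sec\geq0$, every summand vanishes. Let $\Psi\mu,\Psi\nu^1,\dots,\Psi\nu^k$ be the horizontal lifts of these vectors at some point $g$. By the Gray--O'Neill formula, each plane spanned by $\Psi\mu$ and $\Psi\nu^i$ has zero curvature for $q_s$. Theorem~\ref{thm:loop} shows that the $k+1$ linearly independent vectors $\mu,\nu^1,\dots,\nu^k$ lie in $\ZZ(\mu)$, a contradiction.
\end{proof}

Let $\ZZ_j(\mu)\subset\g m_j$ be the projection of $\ZZ(\mu)$ to the $j$-th summand. Then
\begin{equation}\label{eq:sum}
\dim\ZZ(\mu)\leq\sum_{j=1}^m\dim\ZZ_j(\mu).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\sigma=\id$, and let $\mu\in\g m$ be non-zero. By \eqref{eq:res}, the function $L_\mu$ does not vanish identically. Let $x_j\in\g g\setminus\{0\}$ be the first non-zero coefficient of its Laurent expansion at $z_j$. For $\nu\in\ZZ(\mu)$, the lowest order term of the identity $[L_\mu,L_\nu]=0$ at $z_j$ reads $[x_j,\nu_j]=0$. Hence $\ZZ_j(\mu)\subset Z_{\g m_j}(x_j)$, and the latter space is conjugate to $Z_{\g h_j^\perp}(\Ad_{g_j}x_j)$. The theorem follows from \eqref{eq:sum} and Proposition~\ref{prop:crit}.
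\end{proof}

This proof treats the poles separately. To do better, we carry information from one pole to the others. By an \emph{algebraic cone} we mean the zero set in $\g g$ of a family of homogeneous polynomials.

\begin{lemma}\label{lem:cone}
Let $\mathcal C\subset\g g$ be an algebraic cone. If $L_\mu(z)\in\mathcal C$ for all $z$ in a non-empty open real interval without poles, then $\mu_l\in\mathcal C$ and $\sigma\mu_l\in\mathcal C$ for every $l$.
\end{lemma}

\begin{proof}
If $f$ is one of the homogeneous polynomials defining $\mathcal C$, the rational function $f(L_\mu(z))$ vanishes on an interval, hence identically. So $(z\mp z_l)L_\mu(z)\in\mathcal C$ for all real $z$ that are not poles. Let $z\to\pm z_l$ and use \eqref{eq:res}.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $y,y'\in\ZZ_j(\mu)$. There are continuous $\g g$-valued functions $Y,Y'$ on a real neighbourhood of $z_j$, with $Y(z_j)=y$ and $Y'(z_j)=y'$, such that $Y(z)$ and $Y'(z)$ commute with $L_\mu(z)$ for $z\neq z_j$.
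\end{lemma}

\begin{proof}
Choose $\nu\in\ZZ(\mu)$ with $\nu_j=y$, and put $Y(z)=-\frac2{z_j}(z-z_j)L_\nu(z)$. By \eqref{eq:res} it extends continuously to $z_j$ with value $y$. Define $Y'$ in the same way.
\end{proof}

\subsection{The complex projective plane}

\begin{proposition}\label{prop:CP2}
Let $G=\su3$, $\sigma=\id$ and $H_j=\mathsf S(\mathsf U_1\times\mathsf U_2)$ for all $j$. Then $M\cong(\CP^2)^m$ has $\Ric_m>0$.
\end{proposition}

\begin{proof}
Let $\mu\in\g m$, and suppose that some $\ZZ_j(\mu)$ contains linearly independent vectors $y,y'$. Since $\CP^2$ is a symmetric space of rank one, $[y,y']\neq0$. By Lemma~\ref{lem:pair}, the centralizer of $L_\mu(z)$ in $\g{su}_3$ is non-abelian for all real $z\neq z_j$ close to $z_j$. So $L_\mu(z)$ has a repeated eigenvalue for these $z$.

The matrices with a repeated eigenvalue form an algebraic cone. By Lemma~\ref{lem:cone}, every $\mu_l$ has a repeated eigenvalue. But a non-zero element of $\g m_l$ has the three distinct eigenvalues $0,\pm i\lambda$, with $\lambda>0$. Hence $\mu=0$.

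Thus $\dim\ZZ_j(\mu)\leq1$ for all $j$ whenever $\mu\neq0$. We conclude by \eqref{eq:sum} and Proposition~\ref{prop:crit}.
\end{proof}

\subsection{The seven-sphere}\label{ss:S7}

Let $G=\so8$, with the bi-invariant metric $\ip XY=-\frac18\tr(XY)$. For $p,x\in\R^8$ put $p\wedge x=xp^t-px^t\in\g{so}_8$.

Let $J_1,\dots,J_7$ be left multiplication on the octonions $\mathbb O\cong\R^8$ by an orthonormal basis of imaginary units. These are skew-symmetric matrices with
\[
J_iJ_l+J_lJ_i=-2\delta_{il}\id.
\]
A product of one, two, three or four distinct $J_i$ is traceless, because it anticommutes with one of the $J_l$. It follows that the $7$ matrices $J_i$ and the $21$ matrices $J_iJ_l$, $i<l$, form an orthonormal basis of $\g{so}_8$. Put
\[
\g g_0=\spann\{J_iJ_l:i<l\}\cong\g{spin}_7,\qquad \g g_1=\spann\{J_i\}.
\]
The relations above give $[\g g_0,\g g_0]\subset\g g_0$, $[\g g_0,\g g_1]\subset\g g_1$ and $[\g g_1,\g g_1]\subset\g g_0$. So the map $\sigma$ that equals $+\id$ on $\g g_0$ and $-\id$ on $\g g_1$ is an isometric automorphism of $\g{so}_8$.

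\begin{lemma}\label{lem:triality}
If $p,x\in\R^8$ are orthonormal, then $\sigma(p\wedge x)$ is an invertible matrix.
\end{lemma}

\begin{proof}
The vectors $J_1p,\dots,J_7p$ form an orthonormal basis of $p^\perp$. So $J=\sum_i\ip{J_ip}x\,J_i$ is an orthogonal complex structure with $Jp=x$. A direct computation gives $\ip{p\wedge x}{J_i}=\frac14\ip{J_ip}x$. Hence $(p\wedge x)^{(1)}=\frac14J$ and
\[
\sigma(p\wedge x)=p\wedge x-\tfrac12J.
\]
The plane spanned by $p$ and $x$ is $J$-invariant. On this plane $p\wedge x$ agrees with $J$, and on its orthogonal complement $p\wedge x$ vanishes. So $\sigma(p\wedge x)$ equals $\frac12J$ on the plane and $-\frac12J$ on its complement.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $p,y,y'\in\R^8$ be orthonormal. If $Y,Y'\in\g{so}_8$ are sufficiently close to $p\wedge y$ and $p\wedge y'$, respectively, then every $X\in\g{so}_8$ that commutes with $Y$ and $Y'$ has rank at most $5$.
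\end{lemma}

\begin{proof}
The matrix $-(p\wedge y)^2$ is the orthogonal projection onto $\spann\{p,y\}$. Let $\Pi$ be the spectral projection of the symmetric matrix $-Y^2$ for its eigenvalues greater than $1/2$. Its image is a plane $E$ close to $\spann\{p,y\}$. In the same way, $Y'$ defines a projection $\Pi'$ onto a plane $E'$ close to $\spann\{p,y'\}$. Both projections commute with $X$.

The symmetric matrix $\Pi\Pi'\Pi$ is close to the orthogonal projection onto $\R p$. So its largest eigenvalue is simple and positive, and the corresponding eigenline lies in $E$. The matrix $X$ preserves this line, and since $X$ is skew-symmetric it vanishes there. Thus $X$ restricts to a skew-symmetric endomorphism of the plane $E$ with non-trivial kernel, which forces $X|_E=0$.

By symmetry $X|_{E'}=0$. As $E\neq E'$, the kernel of $X$ has dimension at least $3$.
\end{proof}

\begin{proposition}\label{prop:S7}
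Let $G=\so8$ and $\sigma$ be as above, and let $H_j=\so7$ for all $j$. Then $M\cong(\sph^7)^m$ has $\Ric_m>0$.
\end{proposition}

\begin{proof}
Let $e\in\R^8$ be a unit vector fixed by $\so7$. We identify $\so7\backslash\so8$ with $\sph^7$ via $\so7\,g\mapsto g^{-1}e$. Then
\[
\g m_j=\{p_j\wedge y:y\perp p_j\},\qquad p_j=g_j^{-1}e.
\]

Let $\mu\in\g m$, and suppose that $\dim\ZZ_j(\mu)\geq2$ for some $j$. Then $\ZZ_j(\mu)$ contains $p_j\wedge y$ and $p_j\wedge y'$ with $p_j,y,y'$ orthonormal. By Lemmas~\ref{lem:pair} and~\ref{lem:rank}, the matrix $L_\mu(z)$ has rank at most $5$ for all real $z\neq z_j$ close to $z_j$.

The matrices of rank at most $5$ form an algebraic cone. By Lemma~\ref{lem:cone}, the matrix $\sigma\mu_l$ has rank at most $5$ for every $l$. Each $\mu_l$ is a multiple of a matrix $p_l\wedge x$ with $p_l,x$ orthonormal, so Lemma~\ref{lem:triality} forces $\mu_l=0$. Hence $\mu=0$.

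Thus $\dim\ZZ_j(\mu)\leq1$ for all $j$ whenever $\mu\neq0$. We conclude by \eqref{eq:sum} and Proposition~\ref{prop:crit}.
\end{proof}

\section{The quotients and their topology}\label{sec:quot}

In this section we prove the three theorems stated in the introduction. We use the following consequence of the Gray--O'Neill formula. If a compact group acts freely and isometrically on a manifold of $\sec\geq0$ and $\Ric_k>0$, and the quotient has dimension greater than $k$, then the quotient has $\sec\geq0$ and $\Ric_k>0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The metric on $(\sph^7)^m$ is given by Proposition~\ref{prop:S7}. By Theorem~\ref{thm:loop}, it is invariant under the diagonal action of the subgroup $K<\so8$ with Lie algebra $\g g_0$.

The matrices $J_1J_2$, $J_2J_3$ and $J_3J_1$ lie in $\g g_0$, and they are pairwise anticommuting complex structures. So they generate a subgroup $\su2<K$ that acts on $\sph^7$ by a Hopf action. This subgroup and its maximal torus $\mathsf S^1$ act freely and isometrically on $(\sph^7)^m$, which gives the first two quotients.

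The antipodal map of the $j$-th factor is induced by left multiplication by $-\id$ in the $j$-th factor of $G^m$. It is therefore an isometry, and the metric descends to $(\RP^7)^m$.

(2) This is Proposition~\ref{prop:CP2}.

(3) Every non-zero element of $\g{su}_2$ has a one-dimensional centralizer. By Theorem~\ref{thm:general}, the group $\su2^m$ has a left-invariant metric of $\sec\geq0$ and $\Ric_m>0$. Every closed subgroup acts freely and isometrically by left multiplication, which gives the quotients.

For any left-invariant metric on $\su2^m$, left multiplication by a maximal torus yields $m$ commuting Killing fields that are linearly independent at every point. By \cite[Proposition~3.1]{Mo22}, the metric does not have $\Ric_{m-1}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Take the manifolds
\[
(\sph^7)^k,\qquad(\sph^7)^k/\mathsf S^1,\qquad(\sph^7)^k/\su2
\]
from Theorem~\ref{thm:main}. They are simply connected and have dimensions $7k$, $7k-1$ and $7k-3$. The first has total Betti number $2^k$.

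Projection to the first factor exhibits the other two as bundles with fiber $(\sph^7)^{k-1}$ over $\CP^3$ and $\sph^4$, respectively. The cohomology of the fiber is generated in degree $7$, and the bases have no cohomology in degree $8$. So the Serre spectral sequences collapse, and the total Betti numbers are $2^{k+1}$ and $2^k$.

All three manifolds have non-zero rational cohomology in degree $7$ and dimension greater than $7$. This excludes the rational cohomology of a compact rank one symmetric space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alldim}]
(1) Identify a maximal torus of $\su2^3$ with $(\mathsf S^1)^3$. For an integer $d\geq1$ consider the $2$-torus
\[
\mathsf T_d=\{(w_1,w_2,w_3)\in(\mathsf S^1)^3:w_1w_2w_3^d=1\},
\]
and put $N_d=\mathsf T_d\backslash\su2^3$. This is a simply connected $7$-manifold. It is the circle bundle over $(\sph^2)^3$ with Euler class $x_1+x_2+d\,x_3$, where the $x_i$ are suitable generators of the second cohomology groups of the factors.

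Multiplication by the Euler class maps $H^2((\sph^2)^3;\Z)$ to $H^4((\sph^2)^3;\Z)$. In the bases $x_1,x_2,x_3$ and $x_1x_2,x_1x_3,x_2x_3$ it has determinant
\[
\det\begin{pmatrix}1&1&0\\ d&0&1\\0&d&1\end{pmatrix}=-2d.
\]
By the Gysin sequence, the integral cohomology of $N_d$ is torsion-free in degrees below $4$, and $H^4(N_d;\Z)$ has order $2d$.

Every $n\geq9$ can be written as $n=7+3i+2j$ with $i\geq0$ and $j\in\{0,1,2\}$. The manifold
\[
M_d=N_d\times(\sph^3)^i\times(\sph^2)^j
\]
is the quotient of $\su2^m$ by left multiplication by a torus, where
\[
m=3+i+j=\frac{n+2+j}3=\left\lfloor\frac{n+4}3\right\rfloor.
\]
By Theorem~\ref{thm:main}, it has a metric of $\sec\geq0$ and $\Ric_m>0$. The torsion subgroup of $H^4(M_d;\Z)$ has order $2d$, so the manifolds $M_d$ have pairwise distinct homotopy types.

(2) Put $m=\lfloor n/3\rfloor+1$ and $j=3m-n\in\{1,2,3\}$. For $n\geq4$ we have $m\geq2$ and $j\leq m$. The $n$-manifold
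\[
(\RP^2)^j\times(\RP^3)^{m-j}
\]
is the quotient of $\su2^m$ by left multiplication by a closed subgroup. So it has a metric of $\Ric_m>0$ by Theorem~\ref{thm:main}.

This manifold is non-orientable and its fundamental group has order $2^m\geq4$. By Synge's theorem, a closed manifold of $\sec>0$ is orientable if its dimension is odd, and has a fundamental group of order at most $2$ if its dimension is even. Hence it admits no metric of $\sec>0$.
\end{proof}

\end{document}
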